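# The Beurling–Selberg problem at a jump: arbitrary measures and the exact class of functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carneiro and Gonçalves found the best one-sided approximations of exponential type to a class of truncated and odd Laplace transforms, for de Branges weights $|E(x)|^{-2}dx$. We solve this problem for every Borel measure, by determining all possible differences between a majorant and a minorant. We characterize the functions for which their formula holds for all $E$. We also characterize the strictly larger class for which it holds for all even measures. That class contains the truncated and odd Gaussians.

## 1. Introduction

Fix $\delta>0$. Let $\mathcal E_\delta$ be the space of real entire functions of exponential type at most $\delta$. A *sandwich* for $f:\mathbb R\to\mathbb R$ is a pair $L,M\in\mathcal E_\delta$ with $L\le f\le M$ on $\mathbb R$. Its *gap* is $M-L$. For a nonnegative Borel measure $\sigma$ on $\mathbb R$, put
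$$\Delta(f,\sigma)=\inf\int (M-L)\,d\sigma,$$
the infimum being over all sandwiches. We write $\tilde f(x)=f(x)-f(-x)$ and $F^*(z)=\overline{F(\bar z)}$.

Let $\mathrm{HB}_\delta$ be the set of entire functions $E$ of exponential type $\delta/2$, with $E(0)\neq0$, that have bounded type and satisfy $|E^*|<|E|$ in the upper half-plane $\mathbb C^+$. Write $E=A-iB$ with $A,B$ real entire, and $d\sigma_E=|E(x)|^{-2}dx$. The de Branges space $\mathcal H(E)\subset L^2(\sigma_E)$ has reproducing kernel
$$K_E(w,z)=\frac{B(z)A(\bar w)-A(z)B(\bar w)}{\pi(z-\bar w)}.$$

### Known results

For Lebesgue measure, Beurling solved the problem for $\operatorname{sgn}x$, and Graham and Vaaler [GV] solved it for truncated exponentials. Holt and Vaaler [HV] treated $\operatorname{sgn}x$ for the measures $\sigma_E$. Carneiro and Gonçalves [CG, Theorems 1 and 2] extended this to
$$f_\mu(x)=\mathbf 1_{x>0}\;x\int_{-\delta}^\infty \mu(s)e^{-sx}\,ds. \tag{1}$$
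Here $\mu$ is the distribution function of a signed measure on $[-\delta,\infty)$, with $0\le\mu\le1$ and mean value $1$ at $+\infty$, so that $f_\mu(0^+)=1$. For $E\in\mathrm{HB}_\delta$ they proved
$$\Delta(f_\mu,\sigma_E)=\frac1{K_E(0,0)},\qquad \Delta(\tilde f_\mu,\sigma_E)=\frac2{K_E(0,0)}, \tag{2}$$
with unique extremal pairs.

Their result transfers to another measure once a suitable space $\mathcal H(E)$ isometrically contained in $L^2(\sigma)$ is found. See [HV] for power weights and [CIR] for even weights comparable to them at infinity. The problem for general measures is described in [CG] as open.

The truncated and odd Gaussians were treated for Lebesgue measure by Carneiro and Littmann [CL1]. In de Branges spaces with $E^*(z)=E(-z)$, under further conditions on $E$, Littmann and Spanier [LS] treated the truncation of $(x^2+a^2)^{-1}$, and Carneiro and Littmann [CL3] treated the even Gaussian.

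### New results

Say that $f$ has a *unit jump* if the limits
$$\underline f=\lim_{r\to0}\inf_{|x|<r}f(x),\qquad \overline f=\lim_{r\to0}\sup_{|x|<r}f(x)$$
satisfy $\overline f-\underline f=1$. Then every gap belongs to
$$\mathcal G_\delta=\{G\in\mathcal E_\delta:\ G\ge0\text{ on }\mathbb R,\ G(0)\ge1\},$$
and a sandwich whose gap equals $1$ at the origin has $L(0)=\underline f$. In particular, $\Delta(f,\sigma)$ is at least the Christoffel number
$$\lambda(\sigma)=\inf_{G\in\mathcal G_\delta}\int G\,d\sigma\in[0,\infty].$$

We define two classes of functions. A *1-profile* is a function
$$\Phi(y,x)=\int_0^\infty m(y+t/x)\,e^{-t}dt\qquad(y\in\mathbb R,\ x\ne0), \tag{3}$$
where $m:\mathbb R\to[0,1]$ is Borel. A *2-profile* is a function **with values in $[0,1]$** of the form
$$\Phi(y,x)=\int_0^\infty\Big[a(y+t/x^2)+x\big(b(y+t/x^2)-b(y)\big)\Big]e^{-t}dt\qquad(y\ge0,\ x\neq0). \tag{4}$$
Here $a:[0,\infty)\to[0,1]$ is Borel, and $b:[0,\infty)\to\mathbb R$ satisfies $b(0)=0$ and $|b(s)-b(t)|\le C|s-t|^{1/2}$ for some $C$.

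For $k=1,2$, let $\mathcal C_k$ be the set of $f:\mathbb R\to[0,1]$ such that $f(x)=\Phi(0,x)$ for all $x\ne0$, for some $k$-profile $\Phi$.

**Theorem 1 (all measures).** *If $f$ has a unit jump, the following are equivalent.*

- (a) $f\in\mathcal C_1+\mathcal E_\delta$.
- (b) *Every $G\in\mathcal G_\delta$ is the gap of a sandwich for $f$.*
- (c) *$\Delta(f,\sigma)=\lambda(\sigma)$ for every nonnegative Borel measure $\sigma$.*
- (d) *$\Delta(f,\sigma_E)=1/K_E(0,0)$ for every $E\in\mathrm{HB}_\delta$.*

**Theorem 2 (even measures).** *If $f$ has a unit jump, the following are equivalent.*

- (a) $f\in\mathcal C_2+\mathcal E_\delta$.
- (b) *Every even $G\in\mathcal G_\delta$ is the gap of a sandwich for $f$.*
- (c) *$\Delta(f,\sigma)=\lambda(\sigma)$ for every even nonnegative Borel measure $\sigma$.*
- (d) *$\Delta(f,\sigma_E)=1/K_E(0,0)$ for every $E\in\mathrm{HB}_\delta$ with $E^*(z)=E(-z)$.*

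Clearly $\sigma(\{0\})\le\lambda(\sigma)\le\infty$. Away from these two extremes we have existence and uniqueness.

**Theorem 3.** *Suppose $\sigma(\{0\})<\lambda(\sigma)<\infty$. Then $\mathcal H_\sigma=\mathcal E_{\delta/2}\cap L^2(\sigma)$ is a real Hilbert space with a reproducing kernel $K_\sigma$, and $\lambda(\sigma)=1/K_\sigma(0,0)$.*

*Suppose also that $f$ satisfies the conditions of Theorem 1, or that $\sigma$ is even and $f$ satisfies those of Theorem 2. Then exactly one sandwich attains $\Delta(f,\sigma)$. Its gap is $K_\sigma(0,z)^2/K_\sigma(0,0)^2$.*

**Corollary 4.** *The identities $\Delta(f,\sigma)=\lambda(\sigma)$ and $\Delta(\tilde f,\sigma)=2\lambda(\sigma)$ hold in each of the following cases.*

1. *$f=f_\mu$ and $\sigma$ is arbitrary.*
2. *$f(x)=\mathbf 1_{x>0}\int e^{-rx^2}d\rho(r)$ for a probability measure $\rho$ on $[0,\infty)$, and $\sigma$ is even.*

*Evenness cannot be dropped: for $f=\mathbf 1_{x>0}e^{-x^2}$ there is $E\in\mathrm{HB}_\delta$ with $\Delta(f,\sigma_E)>1/K_E(0,0)$.*

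Case 1 and Theorem 3 contain the main theorems of [CG]. (The assumption $\delta\ne0$ is used only for (d)⇒(a).) Case 2 extends the optimal sandwiches of [CL1] and [LS] to all even measures. For example, the value of $\lambda$ for power weights [CG, Theorem 3] gives, for $r\ge0$ and $\nu>-1$,
$$\Delta\big(\operatorname{sgn}(x)e^{-rx^2},\,|x|^{2\nu+1}dx\big)=2\,\Gamma(\nu+1)\Gamma(\nu+2)(4/\delta)^{2\nu+2}.$$

Statement (b) also applies to nonlinear errors. For $f$ as in Theorem 1 and $0<p<\infty$, the infimum of $\int(M-L)^p\,d\sigma$ equals $\inf_{G\in\mathcal G_\delta}\int G^p\,d\sigma$, independently of $f$.

Section 3 builds on the Laguerre–Pólya interpolation of [HV, CG], written with the Pólya frequency distributions of Schoenberg and Hirschman–Widder [HW]. Passing to the variable $z^2$ is an idea from [CL3]. The Cauchy transform argument in Section 6 is in the spirit of the closure theorems of de Branges and Pitt [dB, P].

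## 2. Tools

We use the following standard facts. We write $z=x+iy$, and $dA$ is area measure.

**(F1) Phragmén–Lindelöf.** If $F\in\mathcal E_\delta$ and $|F(x)|\le|x+i|^d$ on $\mathbb R$, with $d\ge0$, then $|F(z)|\le(1+|z|)^de^{\delta|y|}$. Hence a sequence in $\mathcal E_\delta$ bounded on $\mathbb R$ by a fixed polynomial has a subsequence converging locally uniformly to an element of $\mathcal E_\delta$.

**(F2) Bounded type** [dB, Chapter 1]. Let $h\not\equiv0$ have bounded type in $\mathbb C^+$, with mean type $v(h)=\limsup_{y\to\infty}y^{-1}\log|h(iy)|$. Its zeros satisfy the Blaschke condition $\sum \operatorname{Im}w/(1+|w|^2)<\infty$, and
$$\log|h(z)|=v(h)y+\int\frac{y\,d\nu(t)}{|z-t|^2}-\sum_w\log\Big|\frac{z-\bar w}{z-w}\Big|,\qquad\int\frac{d|\nu|(t)}{1+t^2}<\infty.$$
If $|h|\le c$ for $y\ge1$, then $v(h)\le0$ and $|h(z)|\le ce^{v(h)(y-1)}$ for $y\ge1$. Blaschke products have mean type $0$. Cauchy transforms of finite measures on $\mathbb R$ have bounded type.

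**(F3) Hörmander's theorem** [H, Theorem 4.4.2]. If $\varphi$ is subharmonic on $\mathbb C$ and $\int|\psi|^2e^{-\varphi}dA<\infty$, then $\bar\partial u=\psi$ has a solution with $\int|u|^2e^{-\varphi}(1+|z|^2)^{-2}dA<\infty$.

**(F4) Factorization** [HV, Theorem 15; CL2, Lemma 14]. Let $E\in\mathrm{HB}_\delta$. The nonnegative functions in $\mathcal E_\delta\cap L^1(\sigma_E)$ are the products $UU^*$ with $U\in\mathcal H(E)$.

By (F4) and Cauchy–Schwarz, $\lambda(\sigma_E)=1/K_E(0,0)$. Thus (c)⇒(d) in both theorems. The implication (b)⇒(c) is immediate; for even $\sigma$, replace $G$ by its even part. It remains to prove (a)⇒(b) and (d)⇒(a).

Call a function $e$ on $\mathbb C^+$ *negligible* if $\int_{|z|<R,\,y>0}|e|\,dA=o(R^3)$.

**Lemma 5.** (i) *In (F2), $\log|h(z)|-v(h)y$ is negligible.*

(ii) *Suppose $U$ is real entire and $\log|U(z)|\le\tau|z|+e(z)$ on $\mathbb C^+$, with $\tau\ge0$ and $e$ negligible. Then $|U(z)|\le C\exp((\tau+\varepsilon)|z|)$ for each $\varepsilon>0$, where $C$ depends only on $\tau,\varepsilon,e$.*

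*Proof.* (i) We have
$$0\le\log\Big|\frac{z-\bar w}{z-w}\Big|\le2\operatorname{Im}w\cdot\min\Big(\frac1{|z-w|},\frac y{|z-w|^2}\Big).$$
So the integrals of the two kernels in (F2) over the half-disc are at most $CR^3/(R^2+t^2)$ and $CR^3\operatorname{Im}w/(R^2+|w|^2)$. Divide by $R^3$ and use dominated convergence.

(ii) Average $\log|U|$ over the disc with centre $z$ and radius $\eta|z|$, using $|U(\bar z)|=|U(z)|$. This gives $\log|U(z)|\le(1+\eta)\tau|z|+o(|z|)$, uniformly in $U$. Take $\eta$ small, and use the maximum principle for bounded $z$. ∎

Zeros and poles are always counted with multiplicity. The next lemma is classical.

**Lemma 6.** *Let $G\not\equiv0$ be real entire, and suppose its zeros in $\mathbb C^+$ violate the Blaschke condition. Then the real rational functions $R$ that are bounded on $\mathbb R$ and make $GR$ entire are uniformly dense in $C(\mathbb R\cup\{\infty\};\mathbb R)$.*

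*Proof.* Let $\nu$ be a real annihilating measure on $\mathbb R\cup\{\infty\}$. The function $\int_{\mathbb R}(t-z)^{-1}d\nu(t)$ vanishes at the zeros of $G$ in $\mathbb C^+$, with multiplicity. By (F2) it vanishes identically, so $\nu|_{\mathbb R}=0$. Testing with a constant gives $\nu=0$. ∎

In this lemma, $GR\in\mathcal E_\delta$ whenever $G\in\mathcal E_\delta$.

**Convention.** In Sections 3–5, $k\in\{1,2\}$ is fixed. When $k=2$, the gaps $G$ and the polynomials $Q$ are required to be even.

## 3. Gaps with real zeros

For a real Borel function $m$ with $|m(s)|\le C(1+|s|)$, put
$$\Lambda m(z)=z\int_0^{\pm\infty}m(s)e^{-sz}ds,\qquad \pm=\operatorname{sgn}\operatorname{Re}z.$$
This function is holomorphic off the imaginary axis, and is $O(|z|)$ on each set $|\operatorname{Re}z|\ge\eta>0$. For real $x\ne0$ it equals $\int_0^\infty m(t/x)e^{-t}dt$. Extending $a,b$ by zero to the negative axis, we have
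$$\Phi(0,x)=\Lambda m(x)\quad(k=1),\qquad\Phi(0,x)=\Lambda a(x^2)+x\Lambda b(x^2)\quad(k=2). \tag{5}$$

Let $g(z)=e^{\gamma z}\prod_j(1-c_jz)e^{c_jz}$, with $\gamma,c_j$ real and $\sum c_j^2<\infty$. Take independent exponential random variables $\xi_j$ of mean $1$, and associate with $g$ the variable
$$Y=-\gamma+\sum_jc_j(\xi_j-1).$$
The series converges almost surely, and
$$\mathbb E\,e^{zY}=1/g(z)\qquad\text{when }\ |\operatorname{Re}z|\sup_j|c_j|<1.$$
For finite sums this is immediate. It passes to the limit because the same formula, at slightly larger $|\operatorname{Re}z|$, gives uniform integrability.

**Lemma 7.** *Put $n(s)=\mathbb E\,m(s+Y)$. Then $\ell_m=\Lambda m-g\,\Lambda n$ extends to a real entire function with $|\ell_m(z)|\le C|z|(1+|g(z)|)$.*

*Proof.* Choose $\eta>0$ with $2\eta\sup|c_j|<1$. For $0<|\operatorname{Re}z|<\eta$, Fubini's theorem gives
$$\Lambda n(z)=z\,\mathbb E\int_Y^{\pm\infty}m(s)e^{z(Y-s)}ds=\frac{\Lambda m(z)}{g(z)}-z\,\mathbb E\int_0^Ym(s)e^{z(Y-s)}ds.$$
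Hence $\ell_m(z)=zg(z)\,\mathbb E\int_0^Ym(s)e^{z(Y-s)}ds$. This expectation is holomorphic and bounded on the whole strip $|\operatorname{Re}z|<\eta$. Outside the strip, $\Lambda m$ and $\Lambda n$ are $O(|z|)$. ∎

Now let $G\in\mathcal E_\delta$ have only real zeros, with $G(0)=1$, and write $G(z)=g(z^k)$. By Hadamard's theorem, $g$ has the form above. If $k=2$, then $g$ has order at most $1/2$ and positive zeros. In that case $g(z)=\prod(1-c_jz)$ with $c_j>0$, and $Y=\sum c_j\xi_j\ge0$.

**Proposition 8.** *For such $G$ and every $k$-profile $\Phi$, there is $L\in\mathcal E_\delta$ with $L(0)=0$ and*
$$\Phi(0,x)=L(x)+G(x)\,\mathbb E\,\Phi(Y,x)\qquad(x\ne0). \tag{6}$$
*If $G$ is a polynomial, so is $L$. If $G\ge0$ and $f\in\mathcal C_k$ has profile $\Phi$, then $L\le f\le L+G$ on $\mathbb R$.*

*Proof.* For $k=1$ take $L=\ell_m$. For $k=2$ take
$$L(z)=\ell_a(z^2)+z\ell_b(z^2)+zG(z)\,\mathbb E\,b(Y).$$
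Then (6) follows from (5) and Lemma 7. The bound $|L(z)|\le C(1+|z|)^3(1+|G(z)|)$ gives the growth assertions. The last assertion follows from $0\le\Phi\le1$ and $0\le f(0)\le1$. ∎

## 4. Arbitrary gaps: proof of (a)⇒(b)

Nonreal zeros that satisfy the Blaschke condition can be removed.

**Lemma 9.** *Let $G\in\mathcal G_\delta$ with $G(0)=1$. Let $Z$ be a collection of zeros of $G$ in $\mathbb C^+$ satisfying the Blaschke condition. There is $G_0\in\mathcal G_\delta$, with $G_0(0)=1$ and $G_0\le G$ on $\mathbb R$, whose zeros in $\mathbb C^+$ are those of $G$ with $Z$ removed.*

*If $Z\ne\emptyset$, then $G_0(x)<G(x)$ whenever $xG(x)\ne0$. If $G$ is even and $Z=-\overline Z$, then $G_0$ is even.*

*Proof.* Put $G_0=G\prod_{w\in Z}r_w$, where
$$r_w(z)=\frac{(1-z\operatorname{Re}(1/w))^2}{(1-z/w)(1-z/\bar w)}=1-\frac{z^2(\operatorname{Im}(1/w))^2}{(1-z/w)(1-z/\bar w)}.$$
Since $\sum|w|^{-2}<\infty$, this defines an entire function. For real $x\ne0$ we have $0\le r_w(x)<1$. Only the type of $G_0$ remains to be checked.

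By the maximum principle, $|r_w(z)(1-z/w)/(1-z/\bar w)|\le1$ in $\mathbb C^+$. So $|G_0|\le|G|/|B_Z|$ there, where $B_Z$ is the Blaschke product of $Z$. Lemma 5 gives $G_0\in\mathcal E_\delta$. ∎

When the Blaschke condition fails, we first construct a rough approximation and then correct it.

**Lemma 10.** *Let $g$ be a real entire function of exponential type with $g(0)=1$, and let $F=\Lambda m$ be as in Section 3. There is a real entire $\ell$ such that:*

1. $|\ell(z)|\le C(1+|z|)^4\max_{|\zeta|\le|z|+1}|g(\zeta)|$;
2. *$(F-\ell)/g$ is holomorphic at every real $t\ne0$;*
3. *$|((F-\ell)/g)(t)|\le Ct^6$ for all real $t$ with $|t|\ge1$ whose distance from the nonreal zeros of $g$ is at least $1$.*

*Proof.* Define the continuous weight
$$W(x+iy)=\max_{|s|\le|y|}|g(x+is)|.$$
We claim that $\log W$ is subharmonic. At $z_0=x_0+iy_0$ with $y_0>0$, the maximum is attained at some $s_0\in[0,y_0]$. Near $z_0$ we have $W(z)\ge|g(z-i(y_0-s_0))|$, with equality at $z_0$. This gives the local sub-mean inequality. The case $y_0<0$ is symmetric. At real points, use $W\ge|g|$, with equality on $\mathbb R$.

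Choose $0<\eta<1/2$ with $g\ge1/2$ on $[-\eta,\eta]$. Then $W\ge1/2$ on the whole strip $|x|\le\eta$. Let $\chi(x)$ be smooth, equal to $0$ for $|x|\le\eta/2$ and to $1$ for $|x|\ge\eta$. The function $\psi=\bar\partial(\chi F)$ is supported in the strip and is $O(|z|)$. By (F3) with $\varphi=2\log W+2\log(1+|z|^2)$, there is $u$ with $\bar\partial u=\psi$ and
$$\int|u|^2W^{-2}(1+|z|^2)^{-4}dA<\infty. \tag{7}$$
Replace $u$ by $(u+u^*)/2$. Then $\ell=\chi F-u$ is real entire. The mean value inequality on unit discs and (7) give assertion 1.

Write $g=g_1g_2$, where $g_1$ is the genus one product over the real zeros. Then $|g_1(x+iy)|$ is nondecreasing in $|y|$. So on any closed disc $D$ with real centre on which $g_2\ne0$,
$$W\le\frac{\max_D|g_2|}{\min_D|g_2|}\,|g|. \tag{8}$$
For $|x|>\eta$, the function $u/g=(F-\ell)/g$ is meromorphic. By (7) and (8) it is square integrable near each real point, so it has no real poles there. Since $g\neq0$ on $[-\eta,\eta]$, assertion 2 follows.

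Let $t$ be as in assertion 3, and let $D$ have centre $t$ and radius $1/(2t^2)$. For $z\in D$ and each zero $w$ of $g_2$ we have $|z-w|\ge1/2$, hence $|w|\le(2|z|+1)|z-w|$. Therefore
$$\Big|\frac{g_2'(z)}{g_2(z)}\Big|\le C+\sum_w\frac{|z|}{|w||z-w|}\le C't^2.$$
So the ratio in (8) is bounded independently of $t$. The mean value inequality and (7) give
$$|(u/g)(t)|^2\le Ct^4\int_D|u/g|^2dA\le C't^{12}.\qquad∎$$

**Proof of (a)⇒(b).** We may assume $f\in\mathcal C_k$. Given $G\in\mathcal G_\delta$, we need $L\in\mathcal E_\delta$ with $0\le f-L\le G$. It suffices to do this for any smaller element of $\mathcal G_\delta$, so assume $G(0)=1$.

If the zeros of $G$ in $\mathbb C^+$ satisfy the Blaschke condition, apply Lemma 9 and Proposition 8.

Suppose they do not. The zeros with $0<\operatorname{Im}w\le1$ do satisfy it, because $\sum|w|^{-2}<\infty$. By Lemma 9 we may therefore assume that all nonreal zeros have $|\operatorname{Im}w|>1$. The Blaschke condition still fails.

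*Step 1: a rough approximation.* Use nonreal zeros of $G$ to form a real polynomial $p$ of degree at least $14$, with $p(0)=1$, such that $G(z)=p(z)g(z^k)$ with $g$ entire. For real $x$, the point $x^k$ has distance at least $1$ from the nonreal zeros of $g$. For $k=2$ this follows from $|x^2-w^2|=|x-w||x+w|$.

Replace each transform in (5) by the entire function supplied by Lemma 10. We obtain $L_1\in\mathcal E_\delta$ such that
$$h=(f-L_1)/G$$
extends continuously to $\mathbb R\setminus\{0\}$. At infinity, $h=O(|x|^{13}/p(x))\to0$. The value $h(0)=f(0)-L_1(0)$ is also defined.

*Step 2: the origin.* Let $Q(x)=(1+G'(0)x/2)(1-cx^2)$. For large $c>0$, we have $Q^2\le G-2x^2$ and $1/2\le G\le2$ on some interval $I$ around $0$. Proposition 8 gives a polynomial $L_0$ with $0\le f-L_0\le Q^2$. The function $\phi_0=(L_0-x^2-L_1)/G$ is analytic on $I$, and
$$x^2/G\le h-\phi_0\le1-x^2/G\quad\text{on }I.$$

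Take a continuous $\theta:\mathbb R\to[0,1]$, supported in $I$ and equal to $1$ near $0$. Put $\phi=\theta\phi_0+(1-\theta)(h-\tfrac12)$. Then $\phi$ is continuous on $\mathbb R\cup\{\infty\}$ and analytic near $0$, and
$$\kappa\le h-\phi\le1-\kappa\quad\text{on }\mathbb R,\qquad\text{where }\kappa(x)=\frac{x^2}{2(1+x^2)}. \tag{9}$$

*Step 3: the correction.* Let $q(z)=(1-z/w)(1-z/\bar w)$ for one nonreal zero $w$ of $G$. Let $T$ be the first-order Taylor polynomial of $q\phi$ at $0$. Then $(q\phi-T)/x^2$ is continuous on $\mathbb R\cup\{\infty\}$. Apply Lemma 6 to $G/q$ to approximate this function within $\varepsilon$ by a rational function $R_1$.

Put $R=(T+z^2R_1)/q$. Then $GR\in\mathcal E_\delta$, and $|R-\phi|\le\varepsilon x^2/q\le\kappa$ on $\mathbb R$ if $\varepsilon$ is small. By (9), $0\le h-R\le1$. So $L=L_1+GR$ satisfies
$$0\le f-L=G\,(h-R)\le G.\qquad∎$$

## 5. The converse: proof of (d)⇒(a)

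Let $X=\mathbb R\setminus\mathbb Z$. Let $\mathcal Q$ be the set of polynomials $Q$ with only real zeros and $Q(0)=1$, even if $k=2$. We first prove a converse for polynomial gaps. For $k=1$ it is akin to Widder's characterization of Laplace transforms of bounded functions.

**Lemma 11.** *Let $F:X\to[0,1]$. Suppose that for every $Q\in\mathcal Q$ there is a real polynomial $p$ with $p(0)=0$ and $0\le F-p\le Q^2$ on $X$. Then $F=\Phi(0,\cdot)$ on $X$ for some $k$-profile $\Phi$. If $k=2$, one can take $|b(s)-b(t)|\le5|s-t|^{1/2}$.*

*Proof.* Write $u=x^k$, and let $h=n^{-2}$ with $n$ a positive integer, so that $hu\ne1$ on $X$. Let $p_j$ correspond to $Q=(1-hu)^j$, with $p_0=0$. Put
$$F_j=\frac{F-p_j}{(1-hu)^{2j}}\in[0,1].$$
The function $F_j-(1-hu)^2F_{j+1}$ is rational, vanishes at $0$, and is bounded in modulus by $1+(1-hu)^2$ on $X$. It therefore lies in $\mathcal P=\operatorname{span}\{x,\dots,x^{2k}\}$.

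Let $\mathcal T$ be the space of real $\theta\in C^1[0,\infty)$ with $\theta,\theta'\in L^1$. Set $\Psi_h(y,x)=F_{j+1}(x)$ for $2jh\le y<2(j+1)h$. For fixed $\theta\in\mathcal T$ and $x\in X$, summation by parts gives
$$\begin{aligned}\sum_{j\ge0}\theta(2jh)\big(F_j-(1-hu)^2F_{j+1}\big)&=\theta(0)F+\sum_{j\ge0}\big[\theta(2jh+2h)-(1-hu)^2\theta(2jh)\big]F_{j+1}\\&=\theta(0)F+\int_0^\infty(\theta'+u\theta)\Psi_h\,dy+O(h).\end{aligned}$$

By the Banach–Alaoglu and Tychonoff theorems, along a subnet $h\to0$ we have $\Psi_h(\cdot,x)\to\Psi(\cdot,x)$ weak-star in $L^\infty$ for every $x\in X$, with $0\le\Psi\le1$. The space $\mathcal P$ is closed under pointwise limits on $X$. So
$$J_\theta(x):=\theta(0)F(x)+\int_0^\infty\big(\theta'(y)+x^k\theta(y)\big)\Psi(y,x)\,dy \tag{10}$$
belongs to $\mathcal P$ for every $\theta\in\mathcal T$.

By its growth, $J_\theta$ has degree at most $k$. Its coefficient of $x^k$ is $\int\theta a$, where $a:[0,\infty)\to[0,1]$ is a fixed weak-star cluster point of $\Psi(\cdot,x)$ as $x\to+\infty$.

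*Case $k=1$.* Here $J_\theta(x)=x\int\theta a$. For $x>0$, take $\theta(y)=e^{-xy}$ in (10) to get $F(x)=\Lambda a(x)$. The same argument for $F(-x)$ gives a function $a_-$. Set $m(s)=a(s)$ for $s\ge0$ and $m(s)=a_-(-s)$ for $s<0$.

*Case $k=2$.* Here $J_\theta(x)=x^2\int\theta a+x\beta(\theta)$ for a linear functional $\beta$. Since $|\theta(0)|\le\|\theta'\|_1$, (10) gives $|x\beta(\theta)|\le2\|\theta'\|_1+x^2\|\theta\|_1$. Optimizing in $x$,
$$|\beta(\theta)|\le3\|\theta\|_1^{1/2}\|\theta'\|_1^{1/2}.$$
By mollification, $\beta$ extends to integrable functions of bounded variation. The same bound holds, with the total variation in place of $\|\theta'\|_1$. In particular, $\beta$ is continuous along $L^1$-convergent sequences of uniformly bounded variation. The function $b(t)=\beta(\mathbf 1_{[0,t]})$ satisfies $b(0)=0$ and the stated Hölder bound.

Define $\Phi$ by (4). For $x\in X$ and $y\ge0$, let
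$$\theta_y(s)=e^{-x^2(s-y)}\mathbf 1_{s\ge y}=\int_0^\infty\mathbf 1_{[y,\,y+t/x^2]}(s)\,e^{-t}dt.$$
Approximating the last integral by Riemann sums shows that
$$x^2\int\theta_ya+x\beta(\theta_y)=\Phi(y,x).$$
For $y=0$, (10) now gives $F(x)=\Phi(0,x)$.

For $y>0$, let $\theta$ be the convolution of $\theta_y$ with a smooth probability density supported in $(0,\varepsilon)$. Then $\theta(0)=0$ and $\theta'+x^2\theta$ is a probability density, so $J_\theta(x)\in[0,1]$ by (10). Letting $\varepsilon\to0$ gives $\Phi(y,x)\in[0,1]$. By continuity this holds for all $x\ne0$. ∎

**Proof of (d)⇒(a).** The statements are invariant under dilation, so let $\delta=2\pi$. For $N\ge0$ put
$$s_N(z)=\prod_{j>N}(1-z^2/j^2),\qquad Q_N=s_0/s_N\in\mathcal Q.$$

*Step 1: for every $Q\in\mathcal Q$, the function $Q^2s_N^2$ is a gap for $f$.*

First suppose that $B=zQs_N$ has simple zeros, and put $E=B'-iB$. In $\mathbb C^+$ we have $\operatorname{Im}(B'/B)<0$, hence $|E^*|<|E|$ and $|B|\le|E|$. Since $B$ is a rational multiple of $\sin\pi z$, it follows that $E\in\mathrm{HB}_{2\pi}$. If $k=2$, then $B$ is odd and $E^*(z)=E(-z)$. Moreover,
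$$K_E(0,z)/K_E(0,0)=Q(z)s_N(z),$$
and $K_E(x,x)=(B'^2-BB'')(x)/\pi$ has polynomial growth.

Take a minimizing sequence of sandwiches $(L_n,M_n)$ for $\sigma_E$. By (F4), $M_n-L_n=U_nU_n^*$ with $U_n\in\mathcal H(E)$, and we may normalize $U_n(0)\ge1$. By (d),
$$\|U_n-Qs_N\|^2=\|U_n\|^2-\frac{2U_n(0)-1}{K_E(0,0)}\le\|U_n\|^2-\frac1{K_E(0,0)}\to0.$$
So the gaps converge pointwise to $Q^2s_N^2$. On $\mathbb R$ we also have
$$|L_n-L_1|\le|U_n|^2+|U_1|^2\le CK_E(x,x).$$
By (F1), a subsequence of the sandwiches converges to one with gap $Q^2s_N^2$.

For general $Q$, perturb its zeros within $\mathcal Q$ so that $B$ has simple zeros, and use (F1) in the same way.

*Step 2: reduction to polynomials.*

Choose $L_{N,Q}\in\mathcal E_{2\pi}$ with $0\le f-L_{N,Q}\le Q^2s_N^2$, taking $L_{N,Q_N}=L_{0,1}$. All these functions equal $\underline f$ at $0$. Consider
$$p_{N,Q}=(L_{N,Q}-L_{N,1})/s_N^2.$$
This quotient is bounded in modulus by $1+Q^2$ on $X$, so it is entire. On the circles $|z|=j+\frac12$ we have $|\sin\pi z|\ge ce^{\pi|y|}$. Together with (F1) for the numerator, this shows that $p_{N,Q}$ is a polynomial. It vanishes at $0$.

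Therefore $F_N=(f-L_{N,1})/s_N^2$ satisfies the hypotheses of Lemma 11. So $F_N=\Phi_N(0,\cdot)$ on $X$ for some $k$-profile $\Phi_N$.

*Step 3: passage to the limit.*

Let $Y_N$ and $Y$ be the variables of Proposition 8 for $G=Q_N^2$ and $G=s_0^2$. We may take the $Y_N$ to be partial sums of the series for $Y$, so $Y_N\to Y$ almost surely. On $X$ we have both
$$F_N=p_{N,Q_N}+Q_N^2F_0\qquad\text{and}\qquad F_N=P_N+Q_N^2\,\mathbb E\,\Phi_N(Y_N,\cdot),$$
where $P_N$ is the polynomial from Proposition 8. Thus $F_0-\mathbb E\,\Phi_N(Y_N,\cdot)$ agrees on $X$ with $(P_N-p_{N,Q_N})/Q_N^2$. This rational function is bounded on $X$, has no nonreal poles, and vanishes at $0$. It is therefore zero:
$$F_0(x)=\mathbb E\,\Phi_N(Y_N,x)\qquad(x\in X). \tag{11}$$

Pass to a subsequence along which $m_N$, or $a_N$, converges weak-star. If $k=2$, the uniform Hölder bound lets us also assume that $b_N$ converges locally uniformly. Then $\Phi_N$ converges pointwise to a $k$-profile $\Phi$. For fixed $x$, the functions $\Phi_N(\cdot,x)$ are equicontinuous by (3) and (4). So (11) gives $F_0(x)=\mathbb E\,\Phi(Y,x)$.

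Apply Proposition 8 to $\Phi$ and $s_0^2$. It gives $L\in\mathcal E_{2\pi}$ with $L(0)=0$ and
$$\Phi(0,x)-L(x)=s_0(x)^2F_0(x)=f(x)-L_{0,1}(x)\qquad(x\in X).$$
The two outer expressions both vanish at the nonzero integers. Also $f(0)-L_{0,1}(0)\in[0,1]$. Hence $f-L_{0,1}+L\in\mathcal C_k$. This completes the proofs of Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

Let $\sigma'$ be the restriction of $\sigma$ to $\mathbb R\setminus\{0\}$. The infimum defining $\lambda$ may be restricted to $G(0)=1$. So $\lambda(\sigma)=\sigma(\{0\})+\lambda(\sigma')$, and $0<\lambda(\sigma')<\infty$.

*Step 1: reduction to squares.* Let $G\in\mathcal G_\delta\cap L^1(\sigma)$ with $G(0)=1$. Its zeros in $\mathbb C^+$ satisfy the Blaschke condition. Otherwise Lemma 6 would give rational functions $R_n$ with $GR_n\in\mathcal G_\delta$ and
$$(1-n|x|)_+\le R_n(x)\le(1-n|x|)_++1/n.$$
Then $\int GR_n\,d\sigma'\to0$, contradicting $\lambda(\sigma')>0$.

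Remove all nonreal zeros by Lemma 9. The resulting function is $U^2$ for some $U\in\mathcal H_\sigma$ with $U(0)=1$. Since $\int G\,d\sigma'>0$, the strict inequality in that lemma shows that
$$\text{either }\ G=U^2\quad\text{or}\quad\int U^2d\sigma<\int G\,d\sigma. \tag{12}$$

*Step 2: the reproducing kernel.* Write $\|\cdot\|$ for the $L^2(\sigma')$ norm. For $U\in\mathcal H_\sigma$ we have $U(0)^2\le\|U\|^2/\lambda(\sigma')$. So there is $\psi\in L^2(\sigma')$ with $U(0)=\int U\psi\,d\sigma'$ for all $U$ in $\mathcal H_\sigma$, and hence in its complexification. For $w\in\mathbb C^+$ and $y=\operatorname{Im}w$, define
$$C_U(w)=\int\frac{x\,U(x)\psi(x)}{x-w}\,d\sigma'(x).$$
This function has bounded type, and $|C_U(w)|\le\|\psi\|\|U\||w|/y$.

For $U,V\in\mathcal H_\sigma$, the function $z\big(U(z)V(w)-U(w)V(z)\big)/(z-w)$ lies in the complexification and vanishes at $0$. Integrating it against $\psi\,d\sigma'$ gives
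$$U(w)C_V(w)=V(w)C_U(w). \tag{13}$$
By Step 1 there is $V\in\mathcal H_\sigma$ with $V(0)=1$. For this $V$, dominated convergence gives $C_V(iy)\to1$ as $y\to0^+$. So (13) shows that $C_U\not\equiv0$ whenever $U\not\equiv0$.

Let $v^*=\sup_{U\ne0}v(C_U)\in(-\infty,0]$. Applying (F2) to $C_U(w)/w$, we get
$$|C_U(w)|\le c\,\|U\|\,|w|(1+1/y)\,e^{v^*y}\qquad(w\in\mathbb C^+),$$
with $c$ independent of $U$. Given $\varepsilon>0$, fix $V\ne0$ with $v(C_V)>v^*-\varepsilon$. By (13) and Lemma 5(i), all $U\in\mathcal H_\sigma$ with $\|U\|\le1$ satisfy
$$\log|U(w)|\le(\delta/2+2\varepsilon)|w|+e(w),$$
with one negligible function $e$. Lemma 5(ii) yields
$$|U(z)|\le C_\varepsilon\|U\|\exp\big((\delta/2+3\varepsilon)|z|\big)\qquad(U\in\mathcal H_\sigma).$$

Thus evaluations are continuous on $\mathcal H_\sigma$. Every Cauchy sequence converges locally uniformly to an element of $\mathcal E_{\delta/2}$, which is also its $L^2(\sigma)$ limit. So $\mathcal H_\sigma$ is a reproducing kernel Hilbert space.

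By (12) and Cauchy–Schwarz, $\lambda(\sigma)=1/K_\sigma(0,0)$, and the unique minimizer in $\mathcal G_\delta$ is $G_\sigma=K_\sigma(0,\cdot)^2/K_\sigma(0,0)^2$. If $\sigma$ is even, uniqueness forces $G_\sigma$ to be even.

*Step 3: the extremal sandwich.* By (b), a sandwich with gap $G_\sigma$ exists. Suppose there are two extremal sandwiches, and let $D$ be the difference of their minorants. Both have gap $G_\sigma$, so $|D|\le G_\sigma$ on $\mathbb R$ and $D(0)=0$. Then $G_\sigma\pm D\in\mathcal G_\delta$, and their integrals add up to $2\lambda(\sigma)$. Both are therefore minimizers, so $D=0$. ∎

## 7. Proof of Corollary 4

The classes $\mathcal C_k$ are convex and invariant under $f\mapsto1-f$ and $f(x)\mapsto f(-x)$. So $(1+\tilde f)/2\in\mathcal C_k+\mathcal E_\delta$ whenever $f\in\mathcal C_k+\mathcal E_\delta$. In both cases of the corollary, $f$ and $(1+\tilde f)/2$ have a unit jump. It therefore suffices to check (a) for $f$.

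*Case 1.* Extend $\mu$ by zero below $-\delta$. For $x\ne0$,
$$f_\mu(x)=\Lambda\mu(x)+x\int_{-\delta}^0\mu(s)e^{-sx}ds.$$
The last term belongs to $\mathcal E_\delta$ and vanishes at $0$. Hence $f_\mu\in\mathcal C_1+\mathcal E_\delta$.

*Case 2.* For $r\ge0$ take
$$a(s)=\tfrac12\mathbf 1_{s>r},\qquad b(s)=\sqrt{(s-r)_+/\pi}.$$
Integration by parts turns (4) into $\Phi(y,x)=\int_y^\infty e^{-x^2(s-y)}\big(x^2a(s)+xb'(s)\big)ds$. Since $\int_0^\infty e^{-x^2t}(\pi t)^{-1/2}dt=1/|x|$, we find
$$\Phi(y,x)=\begin{cases}\mathbf 1_{x>0}\,e^{-(r-y)x^2},&y\le r,\\[4pt]\displaystyle\frac12+\frac x2\int_0^\infty\frac{e^{-x^2t}\,dt}{\sqrt{\pi(t+y-r)}},&y>r.\end{cases}$$
The same integral shows that $0\le\Phi\le1$. So $\mathbf 1_{x>0}e^{-rx^2}\in\mathcal C_2$. The Hölder constant of $b$ does not depend on $r$, so we may integrate $a$ and $b$ against $d\rho(r)$.

*Necessity of evenness.* If $\mathbf 1_{x>0}e^{-x^2}\in\mathcal C_1+\mathcal E_\delta$, analytic continuation gives $e^{-z^2}=\Lambda m(z)+P(z)$ for $\operatorname{Re}z>0$, with $P\in\mathcal E_\delta$. On the line $\operatorname{Re}z=1$ the right side grows at most exponentially, while the left side has modulus $e^{y^2-1}$. This is impossible, so Theorem 1(d) fails for some $E$. ∎
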